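# On the Gap Between Reachability and Non-Reachability in Monadic Transitive Closure Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** On ordered finite structures, a negated transitive closure can be replaced by a positive one of larger arity. We show that the increase in arity is necessary. Non-reachability is not definable with positive monadic transitive closure, even on topologically ordered digraphs of bounded degree, and the whole negation hierarchy of this logic is strict on ordered structures. Hence nondeterministic single-head automata with nested pebbles are not closed under complementation on ordered graphs, however many pebbles are allowed. This settles the single-head case, on ordered graphs, of a question left open in [Engelfriet, Hoogeboom: Automata with nested pebbles capture first-order logic with transitive closure. LMCS 3(2:3), 2007].

## 1 Introduction

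Immerman [6] and Szelepcsényi [13] proved that nondeterministic space is closed under complementation. In logical terms, on ordered finite structures every first-order formula with transitive closure operators is equivalent to one in which these operators occur positively. Grädel and McColm [5] showed that this fails without an order. With an order the translation is possible, but it raises the arity of the operators.

Engelfriet and Hoogeboom [4] gave the arity a computational meaning. First-order logic with positive $k$-ary transitive closure, $\mathrm{FO+posTC}^k$, captures nondeterministic $k$-head automata with nested pebbles on strings, trees and ordered graphs. They left open whether these automata are closed under complementation, that is, whether $\mathrm{FO+posTC}^k=\mathrm{FO+TC}^k$. For one head on strings, both sides are the regular languages. The closest negative results that we know concern automata without pebbles. These are not closed under complementation on pictures [7] or on trees [8], and on strings a recent preprint [11] shows that complementation can cost exponentially many states.

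We answer the question negatively for $k=1$ on ordered graphs, with no bound on the number of pebbles. Theorem 18 in subsection 2.5 shows more: each further level of negation defines new properties. The cases of trees and of $k\ge2$ are not settled here.

The plan of the proof resembles that of Ebrahimnejad's work on separating words [3]. There, a block that small automata cannot tell from a decoy is used as a letter of a larger word. The construction then proceeds in rounds, each of which encloses the previous pair, defeats one more adversary, and keeps the earlier gains. Our adversaries are the transitive closure operators of a formula. A related induction on the number of pebbles was used for trees by Bojańczyk, Samuelides, Schwentick and Segoufin [2].

The new difficulty is that our decoys work in one direction only, since a positive formula can always confirm that a path exists. In subsection 2.2 we model what such a formula can do, and make the model homogeneous by Ramsey theory, in the spirit of Pudlák's lower bound for branching programs [12]. In subsection 2.3 we show that every homogeneous model makes an error. Subsection 2.4 turns this error into one round of the construction.

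## 2 Results

### 2.1 Preliminaries

Here we fix the logic, say what it means to replace a block unnoticed, and state the two Ramsey theorems that we need.

**Definition 1.** A *structure* is a finite linearly ordered set with at least two elements and two sets of arcs, $E$ and $N$. Every arc $(x,y)$ satisfies $x<y$.

Formulas may use $E,N,<,=$, the successor relation $\mathrm{succ}$, and the constants $\min$ and $\max$. The formula $[\mathrm{TC}_{x,y}\,\psi](u,v)$ states that there is a sequence $u=a_0,\dots,a_n=v$ of elements, with $n\ge0$, such that $\psi(a_i,a_{i+1})$ holds for all $i<n$. We call such a sequence a *$\psi$-path*. The formula $\psi$ may have further free variables.

Let $T_0$ be the set of quantifier-free formulas without TC. Let $T_{d+1}$ be the closure of $\{\neg\varphi:\varphi\in T_d\}$ under $\wedge,\vee,\exists,\forall$ and TC.

Up to equivalence, $T_d\subseteq T_{d+1}$, the class $T_1$ is $\mathrm{FO+posTC}^1$, and $\bigcup_d T_d$ is $\mathrm{FO+TC}^1$. The arcs in $N$ are needed only for $d\ge2$.

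**Lemma 2.** *Every formula in $T_{d+1}$ is equivalent to one built from negations of formulas in $T_d$ using only $\wedge$, $\vee$ and TC.*

*Proof.* Since $\min\ne\max$, we have
$$\exists z\,\varphi(z)\equiv[\mathrm{TC}_{x,y}\,(x=\min\wedge\,\varphi(y))\vee(\varphi(x)\wedge y=\max)](\min,\max),$$
$$\forall z\,\varphi(z)\equiv\varphi(\min)\wedge[\mathrm{TC}_{x,y}\,\mathrm{succ}(x,y)\wedge\varphi(y)](\min,\max).$$
Apply these equivalences from the inside out. ∎

**Definition 3.** A *context* is a structure $C$ with two distinguished consecutive elements $c_1<c_2$ that differ from $\min$ and $\max$ and are not joined by an arc. Its other elements are *external*. For a structure $G$, we obtain $C[G]$ by identifying $c_1,c_2$ with the first and last elements of $G$, and inserting the rest of $G$ between them.

A *pair* $(G_0,G_1)$ consists of two structures on the same ordered set. It *preserves* a formula $\varphi$ if
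$$C[G_0]\models\varphi(\bar a)\quad\Longrightarrow\quad C[G_1]\models\varphi(\bar a)$$
for every context $C$ and every tuple $\bar a$ of external elements.

The formulas preserved by a pair are closed under $\wedge$ and $\vee$. The next lemma shows that only finitely many contexts matter for a given formula.

**Lemma 4.** *For every formula $\theta$ there are contexts with external tuples $(C_1,\bar a_1),\dots,(C_r,\bar a_r)$ with the following property. For each $(C,\bar a)$ there is an $i$ such that, for all $G$,*
$$C[G]\models\theta(\bar a)\iff C_i[G]\models\theta(\bar a_i).$$

*Proof.* The formula $\theta$ is equivalent to a monadic second-order formula over $E,N,<$, of some quantifier rank $m$. Choose one representative for each of the finitely many rank-$m$ types of $(C,c_1,c_2,\bar a)$. Duplicator wins the $m$-round monadic second-order game on two contexts of the same type. Her strategy extends to the structures obtained by inserting $G$: on the inserted elements, she copies Spoiler's moves. ∎

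From now on, a *graph* is finite, simple, undirected and linearly ordered, unless stated otherwise. Copies of graphs are induced and respect the order.

**Theorem 5** (Nešetřil and Rödl [10]; Abramson and Harrington [1]). *For all graphs $A,B$ and every $c$, there is a graph $H$ such that every $c$-colouring of the copies of $A$ in $H$ is constant on those inside some copy of $B$.*

**Theorem 6** (Milliken [9]; Taylor [14]). *For all $n,c$ there is an $M$ with the following property. For every $c$-colouring of $\bigcup_{k=1}^n\{1,\dots,M\}^k$, there are positive integers $b_1,\dots,b_n$ with sum at most $M$ such that the colour of*
$$\Big(\sum_{i\in I_1}b_i,\ \dots,\ \sum_{i\in I_k}b_i\Big)$$
*depends only on $k$. Here $I_1,\dots,I_k$ range over the non-empty subsets of $\{1,\dots,n\}$ with $\max I_j<\min I_{j+1}$.*

This finite form follows from the infinite theorem, applied for $k=1,\dots,n$ in turn, by compactness.

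### 2.2 Certificate Systems and the Graph $F_b$

Suppose that we must certify that a set $X$ of vertices is independent. We may use the fact that a vertex belongs to $X$ at no cost. To use the fact that a vertex is absent, we must visit it, in one of boundedly many states. The following definition describes all procedures of this kind.

**Definition 7.** Let $Q$ be a finite set and $H$ a graph. A *node over* a vertex $w$ is a pair $(w,q)$ with $q\in Q$. A *$Q$-system* on $H$ assigns to each independent set $X$ a sequence $P_X$. This sequence begins with the symbol $\mathsf{start}$, continues with distinct nodes over vertices outside $X$, and finishes with the symbol $\mathsf{end}$.

For any vertex set $Y$, let $D_Y$ be the following digraph. Its vertices are $\mathsf{start}$, $\mathsf{end}$ and the nodes over vertices outside $Y$. It has an arc from one of these to another if the second directly follows the first in $P_X$ for some independent $X\subseteq Y$. A vertex of $D_Y$ is *reachable* if there is a path to it from $\mathsf{start}$. The system *accepts* $Y$ if $\mathsf{end}$ is reachable.

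We *restrict* a system to an induced subgraph $H'$ by keeping only the sets $X\subseteq H'$ and deleting all nodes over vertices outside $H'$. If the restriction accepts $Y\subseteq H'$, then so does the original system, because the deleted nodes are not over $Y$.

**Definition 8.** Let $X$ be independent and let $w<w'$ be vertices outside $X$.

- The *trace* of $(w,w')$ over $X$ is the subsequence of $P_X$ formed by the nodes over $w$ and $w'$, with these vertices renamed "first" and "second".
- The *pattern* of $(w,w')$ over $X$ is the word obtained by listing $X\cup\{w,w'\}$ in increasing order, as follows. We write $*$ for $w$ and for $w'$. For an element of $X$ we write $0$, $1$, $2$ or $3$, according as it is adjacent to neither of them, to $w$ only, to $w'$ only, or to both.
- The *shape* is obtained from the pattern by shortening each maximal run of equal digits to one digit.

**Definition 9.** For positive integers $b=(b_1,\dots,b_{10})$, the graph $F_b$ consists of ten *blocks* and fifteen single vertices, called *helpers*. Blocks are written in upper case and have sizes $b_1,\dots,b_{10}$ from left to right. The order is
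$$t_1\ g_1\ f_1\ U\ f_2\ g_2\ t_2\ A\ B_1\ h_0\ s_0\ B_2\ s_1\ h_1\ V\ h_2\ s_2\ B_3\ s_3\ h_3\ B_4\ W\ B_5\ h_4\ B_6 .$$
Every vertex of $U$ is adjacent to every vertex of $V$. The remaining edges are given by this table.

| Helper | $t_i$ | $g_i$ | $f_i$ | $s_i$ | $h_i$ |
|---|---|---|---|---|---|
| Neighbours | $V$ | $V\cup W$ | $W$ | $U$ | $U\cup A$ |

A system on $F_b$ is *homogeneous* if the trace of $(w,w')$ over $X$ depends only on its shape, as $X$ ranges over the independent unions of blocks and $w<w'$ over the vertices outside $X$.

**Lemma 10.** *For every finite $Q$ there is a graph $H$ such that every $Q$-system on $H$ restricts to a homogeneous system on a copy of some $F_b$.*

*Proof.* There are finitely many possible traces, and finitely many shapes with at most ten digits. Let $c$ be the number of partial maps from these shapes to traces. Take $M$ from Theorem 6 for $n=10$ and this $c$. Let $B$ be a graph containing a copy of every graph with at most $10M+15$ vertices.

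Given a system, colour a vertex set $S$ by the restriction of the system to $S$, identifying $S$ with $\{1,\dots,|S|\}$ in increasing order. The number of colours is bounded in terms of $|S|$ and $Q$. Applying Theorem 5 once for each induced subgraph of $B$, we obtain a graph $H$ with the following property. For every $Q$-system on $H$, there is a copy of $B$ in which isomorphic induced subgraphs have the same colour.

Fix a system and work inside this copy. The trace of $(w,w')$ over $X$ is now determined by its pattern and by whether $w$ and $w'$ are adjacent.

We claim that adjacency is irrelevant when $|X|\le10M$. Realize the given pattern in $B$, with $w'$ replaced by three pairwise non-adjacent vertices $w_1<w_2<w_3$. Let each of them have the same order and adjacency relations to $X$ as $w'$, and let $w<w_1$ be adjacent to $w_2$ but not to $w_1$ or $w_3$.

The pairs $(w_1,w_2)$ and $(w_2,w_3)$ have the same trace. So the same states occur over the three vertices, in the same order, and $(w_2,q)$ always lies between $(w_1,q)$ and $(w_3,q)$. The pairs $(w,w_1)$ and $(w,w_3)$ also have the same trace. So each node over $w$ lies before both $(w_1,q)$ and $(w_3,q)$, or after both, and therefore on that same side of $(w_2,q)$. Thus $(w,w_1)$ and $(w,w_2)$ have the same trace, which proves the claim.

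Now colour $(n_1,\dots,n_k)\in\{1,\dots,M\}^k$, for $k\le10$, by the following map. It sends a shape with $k$ digits to the trace of the pattern obtained by repeating its $j$-th digit $n_j$ times, for each $j$. Let $b$ be given by Theorem 6. The graph $B$ contains a copy of $F_b$.

If $X$ is an independent union of blocks of this copy, then each run of digits in a pattern over $X$ is a union of blocks. Hence the run lengths form one of the tuples in Theorem 6, and the trace depends only on the shape. ∎

### 2.3 Accepting a Set That Is Not Independent

Fix a homogeneous system on $F_b$, and let $Y$ be the union of all ten blocks. The only edges inside $Y$ are those between $U$ and $V$. We show that the system accepts $Y$, using five independent subsets:
$$X_0=Y\setminus V,\qquad X_1=Y\setminus U,\qquad X_2=Y\setminus(A\cup V),$$
$$X_3=Y\setminus(U\cup W),\qquad X_4=Y\setminus(U\cup V).$$

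We will follow $P_{X_0}$ and bypass its nodes over $V$ by pieces of $P_{X_1}$. These pieces may contain nodes over $U$, which we bypass in turn by using $W$ as a decoy for $V$. The other three sequences connect the pieces.

The following shapes can be read off Definition 9. By homogeneity, all entries in one row have the same trace.

| Row | Shape | Pairs of vertices |
|---|---|---|
| I | $30{*}{*}0$ | $(s_1,s_2)$ over $X_0$; $(h_0,s_0),(s_1,h_1),(h_2,s_2),(s_3,h_3)$ over $X_2$ |
| II | $30{*}0{*}0$ | $(s_0,s_1),(s_2,s_3)$ over $X_0$; $(h_i,h_j)$ over $X_1$, for $i<j$ |
| III | ${*}{*}030$ | $(t_1,t_2),(f_1,f_2)$ over $X_1$; $(t_1,g_1),(g_2,t_2)$ over $X_3$; $(g_1,f_1),(f_2,g_2)$ over $X_4$ |
| IV | ${*}20{*}010$ | $(t_i,h_0),(f_i,h_3)$ over $X_1$ |
| V | ${*}2010{*}0$ | $(t_i,h_3),(f_i,h_4),(u,h_3),(u,h_4)$ over $X_1$, for $u\in U$ |

In the next two lemmas, $X$ is an independent union of blocks. Two vertices outside $X$ are *alike* if they have the same neighbours in $X$ and no element of $X$ lies between them.

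**Lemma 11.** *Let $w<w'$ be alike, and suppose that $(w,q)$ and $(w',q)$ occur in $P_X$.*

*(a) No node over a vertex $y<w$ or $y>w'$ lies between them in $P_X$.*

*(b) If $w,w'$ are helpers that are consecutive in the order of $F_b$, then $D_Y$ has a path from the earlier of the two nodes to the later one.*

*Proof.* For such a vertex $y\notin X$, the pairs formed by $y,w$ and by $y,w'$ have the same shape, and hence the same trace. This gives (a). In (b), it follows that only nodes over $w$ and $w'$ lie between the two nodes, and all of these are vertices of $D_Y$. ∎

**Lemma 12.** *Let $Z$ be a block disjoint from $X$, lying between helpers $\ell<r$, and suppose that the vertices of $Z\cup\{\ell,r\}$ are pairwise alike. Call a term of $P_X$* outer *unless it is a node over a vertex strictly between $\ell$ and $r$. Let $\nu$ be the first outer term after some node over $Z$. Then, for some $q$, both $(\ell,q)$ and $(r,q)$ occur in $P_X$, and $\nu$ is the later of the two.*

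*Proof.* Write $\prec$ for the order of $P_X$, and let the node over $Z$ be $(z,p)$. The pairs $(\ell,z)$, $(z,r)$ and $(\ell,r)$ have the same trace. So either $(\ell,p)\prec(z,p)\prec(r,p)$, or the reverse holds. The two cases are symmetric, and we treat the first.

Since $(r,p)$ is outer, we have $(z,p)\prec\nu\preceq(r,p)$. By Lemma 11(a), applied to $z$ and $r$, the outer term $\nu$ must be a node $(r,q)$. From $(r,q)\preceq(r,p)$ and the equality of traces we get
$$(z,q)\preceq(z,p)\prec(r,q).$$
Using the equality of traces again, $(\ell,q)\prec(r,q)=\nu$. ∎

The next lemma lets us follow $P_{X_1}$ across the block $V$.

**Lemma 13.** *Let $0\le i,j\le3$, and suppose that $(h_i,q)$ precedes $(h_j,q)$ in $P_{X_1}$. If $(h_i,q)$ is reachable, then so is $(h_j,q)$.*

*Proof.* By row II, the nodes $(h_0,q),\dots,(h_4,q)$ occur in $P_{X_1}$ in this order or in the reverse order. We use Lemma 12 with $X=X_1$, $Z=U$, $\ell=t_1$ and $r=t_2$. The only terms of $P_{X_1}$ that are not vertices of $D_Y$ are the nodes over $U$.

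Suppose that $(h_j,q)$ is not reachable, and let $\nu$ be the first unreachable outer term after $(h_i,q)$. The preceding outer term is reachable, so a node over $U$ lies between it and $\nu$. By Lemma 12, $\nu$ is the later of $(t_1,p)$ and $(t_2,p)$, for some $p$. Let $\nu'$ be the earlier one. By Lemma 11(a), $(h_i,q)$ does not lie between $\nu'$ and $\nu$. So $\nu'$ comes after $(h_i,q)$, and it is reachable by the choice of $\nu$.

The node $\nu$ lies between $(h_0,q)$ and $(h_3,q)$. By rows IV and V, both $(f_1,p)$ and $(f_2,p)$ therefore lie between $(h_3,q)$ and $(h_4,q)$. By row V, no node over $U$ lies between $(h_3,q)$ and $(h_4,q)$. Hence the part of $P_{X_1}$ between $(f_1,p)$ and $(f_2,p)$ is a path in $D_Y$.

Now consider the list
$$(t_1,p),\ (g_1,p),\ (f_1,p),\ (f_2,p),\ (g_2,p),\ (t_2,p).$$
We have just joined its two middle entries by a path in $D_Y$. Every other two neighbouring entries are joined by a path by Lemma 11(b), applied with $X_3$ or $X_4$ as in row III. By that row, all five paths point in the direction from $\nu'$ to $\nu$. So $\nu$ is reachable, a contradiction. ∎

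**Proposition 14.** *For every finite $Q$ there is a graph $H$ on which every $Q$-system accepts a set that is not independent.*

*Proof.* By Lemma 10, it suffices to show that our homogeneous system accepts $Y$. We use Lemma 12 with $X=X_0$, $Z=V$, $\ell=s_1$ and $r=s_2$.

Suppose that $\mathsf{end}$ is not reachable, and let $\nu$ be the first unreachable outer term of $P_{X_0}$. A node over $V$ lies between the preceding outer term and $\nu$. So $\nu$ is the later of $(s_1,q)$ and $(s_2,q)$, for some $q$, and the earlier one is reachable.

All nodes below have state $q$, so we name them by their vertices. By rows I and II, these nodes occur for both members of every pair in those rows. Call row II *increasing* if the node over the smaller vertex comes first, and *decreasing* otherwise.

*Case 1: $\nu=s_2$.* By row I and Lemma 11(b), $D_Y$ has paths from $s_1$ to $h_1$, from $h_2$ to $s_2$, and from $s_3$ to $h_3$.

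- Suppose that row II is increasing. Since $s_1$ is reachable, so is $h_1$, and then so is $h_2$ by Lemma 13.
- Suppose that row II is decreasing. Then $s_3$ is an outer term before $\nu$, so it is reachable. Hence so is $h_3$, and then so is $h_2$ by Lemma 13.

Either way, $s_2$ is reachable.

*Case 2: $\nu=s_1$.* Now $D_Y$ has paths from $s_2$ to $h_2$, from $h_1$ to $s_1$, and from $s_0$ to $h_0$.

- Suppose that row II is decreasing. Since $s_2$ is reachable, so is $h_2$, and then so is $h_1$ by Lemma 13.
- Suppose that row II is increasing. Then $s_0$ is an outer term before $\nu$, so it is reachable. Hence so is $h_0$, and then so is $h_1$ by Lemma 13.

Either way, $s_1$ is reachable. Both cases contradict the choice of $\nu$. ∎

### 2.4 From Graphs to Networks

We now use a pair as the two letters of a larger structure, in which a path from the first element to the last exhibits an edge inside a vertex set. Proposition 14 will give a new pair that preserves one more transitive closure.

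**Definition 15.** Let $(G_0,G_1)$ be a pair, $H$ a graph and $X$ a set of its vertices. The *network* $G(H,X)$ has a new first element, a new last element, and two disjoint structures $L_w$ and $R_w$ for each vertex $w$ of $H$. We call these the *cells* of $w$. Both are copies of $G_1$ if $w\in X$, and of $G_0$ otherwise. We add $E$-arcs

- from the new first element to the first element of each $L_w$;
- from the last element of $L_w$ to the first element of $R_{w'}$, whenever $w$ and $w'$ are adjacent;
- from the last element of each $R_w$ to the new last element.

To bound the degrees, we replace the added arcs that leave a common element by a binary out-tree, and those that enter a common element by a binary in-tree, using fresh elements. Finally, we order the network so that every cell is an interval and all arcs go forward. We make these choices independently of $X$, so all networks for a given $H$ have the same ordered domain.

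**Lemma 16.** *Let $(G_0,G_1)$ be a pair that preserves $\psi$, and let $\theta=[\mathrm{TC}_{x,y}\,\psi](u,v)$. There are a graph $H$, an independent set $X$ and a non-independent set $Y\supseteq X$ such that the pair $(G(H,X),G(H,Y))$ preserves $\theta$ and every formula preserved by $(G_0,G_1)$.*

*Proof.* Let $\varphi$ be preserved by $(G_0,G_1)$, let $X\subseteq Y$, and let $C$ be a context. Each cell is an interval that is attached to the rest of the structure only at its two ends. We can therefore change the cells of $Y\setminus X$ from $G_0$ to $G_1$ one at a time. This gives
$$C[G(H,X)]\models\varphi(\bar a)\quad\Longrightarrow\quad C[G(H,Y)]\models\varphi(\bar a)\tag{1}$$
for every tuple $\bar a$ that avoids the cells of $Y\setminus X$. In particular, $\varphi$ is preserved for every choice of $H$ and $X\subseteq Y$.

It remains to preserve $\theta$. Take $(C_1,\bar a_1),\dots,(C_r,\bar a_r)$ from Lemma 4. Let $Q$ be the set of tuples $(I,i,\sigma,e)$, where $i\in I\subseteq\{1,\dots,r\}$, $\sigma\in\{L,R\}$, and $e$ is an element of $G_0$. Let $H$ be the graph given by Proposition 14 for this $Q$. For a vertex set $X$, put
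$$I(X)=\{i: C_i[G(H,X)]\models\theta(\bar a_i)\}.$$

We define a $Q$-system on $H$. Let $X$ be independent. For each $i\in I(X)$, choose a $\psi$-path without repetitions that witnesses $\theta(\bar a_i)$ in $C_i[G(H,X)]$. Its two ends are external elements of $C_i$ that do not depend on $X$. Write these paths one after another, in increasing order of $i$.

From this list we keep only the elements in cells of vertices outside $X$. If such an element belongs to the $i$-th path and is the copy of $e$ in the cell $\sigma_w$, we record it as the node $(w,(I(X),i,\sigma,e))$. Adding $\mathsf{start}$ and $\mathsf{end}$ gives $P_X$.

By Proposition 14, this system accepts a non-independent set $Y$. Fix a path from $\mathsf{start}$ to $\mathsf{end}$ in $D_Y$. Each of its arcs comes from some independent $X\subseteq Y$. All these sets $X$ have the same value $I=I(X)$, because consecutive arcs share a node and the node records this value.

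An arc that comes from $X$ stands for a stretch of the list of $\psi$-paths chosen for $X$. The ends of the stretch are external or lie in cells of vertices outside $Y$. Its other elements avoid the cells of all vertices outside $X$. So the whole stretch avoids the cells of $Y\setminus X$. By (1), each of its $\psi$-steps remains a $\psi$-step when $X$ is replaced by $Y$.

Consecutive stretches meet at the same element and the same index $i$, since the shared node records both. Joining the stretches therefore gives, for every $i\in I$, a $\psi$-path that witnesses $\theta(\bar a_i)$ in $C_i[G(H,Y)]$.

Thus $I(X)\subseteq I(Y)$ for any one of the sets $X$ used. By Lemma 4, the pair $(G(H,X),G(H,Y))$ preserves $\theta$. ∎

### 2.5 The Main Result

We can now apply Lemma 16 once for each transitive closure operator of a formula. The properties that separate the levels are
$$\rho_1(u,v)=[\mathrm{TC}_{x,y}\,E(x,y)](u,v),$$
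$$\rho_{d+1}(u,v)=[\mathrm{TC}_{x,y}\,E(x,y)\vee(N(x,y)\wedge\neg\rho_d(x+1,y-1))](u,v),$$
where $x+1$ and $y-1$ are expressed using $\exists$ and $\mathrm{succ}$. Up to equivalence, $\rho_d\in T_d$. We say that a structure *$d$-conducts* if it satisfies $\rho_d(\min,\max)$.

Call a structure *proper* if both of the following hold.

- Every element has at most two incoming and at most two outgoing $E$-arcs.
- For every $N$-arc, at least two elements lie strictly between its ends, and no arc joins these elements to the rest of the structure.

In a proper structure, induction on $d$ shows that $\rho_d$ has the same meaning on the interval enclosed by an $N$-arc as it has on that interval taken alone. So $\rho_{d+1}$ may use an $N$-arc exactly when the enclosed structure does not $d$-conduct.

Call a pair $(G_0,G_1)$ *$d$-good* if both structures are proper, $G_1$ $d$-conducts, and $G_0$ does not. For such a pair, every network $G(H,X)$ is proper. A path through the network crosses one cell $L_w$ and one cell $R_{w'}$, with $w$ and $w'$ adjacent. Hence $G(H,X)$ $d$-conducts if and only if $X$ is not independent.

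**Theorem 17.** *For every $d\ge1$ and every finite $\Phi\subseteq T_d$, there is a $d$-good pair that preserves all formulas of $\Phi$. For $d=1$, it can be chosen without $N$-arcs.*

*Proof.* We use induction on $d$. By Lemma 2, we may assume that the formulas of $\Phi$ are built with $\wedge$, $\vee$ and TC from the negations of the formulas in a finite set $\Psi\subseteq T_{d-1}$. We first find a $d$-good pair that preserves these negations.

For $d=1$, let $G_0$ have two elements and no arcs, and let $G_1$ have an $E$-arc between the same two elements. This pair is $1$-good and preserves all formulas of $T_0$, a class closed under negation.

For $d>1$, the induction hypothesis gives a $(d-1)$-good pair $(K_0,K_1)$ that preserves $\Psi$. By contraposition, $(K_1,K_0)$ preserves $\neg\psi$ for every $\psi\in\Psi$. Let $\widehat K$ be obtained from $K$ by adding a new first element, a new last element, and an $N$-arc between them. Then $(\widehat K_1,\widehat K_0)$ preserves the same negations. It is $d$-good, because $\widehat K_j$ $d$-conducts exactly when $K_j$ does not $(d-1)$-conduct.

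Now go through the finitely many steps that build $\Phi$ from these negations, from the inside out. A conjunction or disjunction of preserved formulas is already preserved. For a transitive closure, replace the current pair by the one given by Lemma 16. The new pair preserves the new formula and all earlier ones. It is $d$-good because $X$ is independent and $Y$ is not. Networks add no $N$-arcs outside their cells, which gives the last assertion. ∎

**Theorem 18.** *For every $d\ge1$, no sentence of $T_d$ is equivalent to $\neg\rho_d(\min,\max)$ on proper structures. Hence $T_1\subsetneq T_2\subsetneq\cdots$ in expressive power. In particular, non-reachability is not definable in $\mathrm{FO+posTC}^1$, even on topologically ordered digraphs with in-degree and out-degree at most two.*

*Proof.* Suppose that $\varphi\in T_d$ is such a sentence. By Theorem 17, some $d$-good pair $(G_0,G_1)$ preserves $\varphi$. Let $C$ be the context with four elements $\min<c_1<c_2<\max$ and the two $E$-arcs $(\min,c_1)$ and $(c_2,\max)$.

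The structure $C[G_0]$ does not $d$-conduct, so it satisfies $\varphi$. Hence $C[G_1]$ satisfies $\varphi$, although it $d$-conducts. This is a contradiction. The hierarchy is strict because $\neg\rho_d\in T_{d+1}$. For $d=1$, neither structure has $N$-arcs, which gives the final statement. ∎

For the last consequence we use one direction of the theorem of Engelfriet and Hoogeboom [4]. They consider labelled digraphs in which no vertex has two incident arcs with the same label and direction. On these, every property recognized by a nondeterministic single-head walking automaton with nested pebbles is definable in $\mathrm{FO+posTC}^1$.

**Corollary 19.** *On ordered digraphs of bounded degree, some property is recognized by a nondeterministic single-head walking automaton without pebbles, while its complement is recognized by no such automaton with any number of nested pebbles.*

*Proof.* Take the proper structures without $N$-arcs, and add the successor arcs with a label of their own. Label an $E$-arc $(x,y)$ by $(i,j)$ if $y$ is the $i$-th out-neighbour of $x$ and $x$ is the $j$-th in-neighbour of $y$. These labels meet the condition above and are first-order definable.

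An automaton recognizes $\rho_1(\min,\max)$ by walking to the first element and guessing an $E$-path to the last. An automaton with nested pebbles for the complement would yield a sentence of $T_1$ for $\neg\rho_1(\min,\max)$, contrary to Theorem 18. ∎

## 3 Conclusion

A linear order does not suffice to eliminate negation from monadic transitive closure logic, and no fixed number of nested negations suffices either. The graphs supplied by Theorem 5 have no fixed bound on their tree-width, so our proof does not decide whether $\mathrm{FO+posTC}^1=\mathrm{FO+TC}^1$ on ordered trees. That case remains open, as does the question for each fixed arity $k\ge2$.
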